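\documentclass[letterpaper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz-cd,hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand\CC{\mathbb{C}}
\newcommand\g{\mathfrak{g}}
\newcommand\sO{\mathcal{O}}
\newcommand\sD{\mathcal{D}}
\newcommand\sE{\mathcal{E}}
\newcommand\sF{\mathcal{F}}
\newcommand\sG{\mathcal{G}}
\newcommand\sH{\mathcal{H}}
\newcommand\sK{\mathcal{K}}
\newcommand\sM{\mathcal{M}}
\newcommand\sN{\mathcal{N}}
\newcommand\RR{\mathbf{R}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\sHom{\underline{\Hom}}
\newcommand\Ext{\operatorname{Ext}}
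\newcommand\gr{\operatorname{gr}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Ch{\operatorname{Ch}}
\newcommand\rk{\operatorname{rk}}
\newcommand\re{\operatorname{Re}}
\newcommand\logdim{\operatorname{logdim}}
\newcommand\gp{\mathrm{gp}}
\newcommand\tDR{\widetilde{\operatorname{DR}}}
\newcommand\Clog{\CC^{\log}}
\newcommand\tOlog{\tilde{\sO}^{\log}}
\newcommand\tDlog{\tilde{\sD}^{\log}}
\newcommand\Dhol{\mathbf{D}^{\mathrm b}_{\mathrm h}(\sD_X)}

\title[Finiteness and duality for the logarithmic de Rham functor]{An elementary proof of finiteness and duality for the logarithmic de Rham functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koppensteiner showed that the de Rham complex of a holonomic logarithmic D-module has finitely generated stalks, and that its formation commutes with duality.
We give a self-contained proof of the finiteness theorem which takes place in a single stalk.
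The main step is a dimension count, showing that the kernel and cokernel of a generic logarithmic vector field on a holonomic germ are again holonomic.
Combined with the residue pairing in one variable, the same step gives the duality theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A holonomic system of differential equations has few solutions: by Kashiwara's constructibility theorem \cite{Ka}, the stalks of its de Rham complex are finite dimensional.
On a log variety the meaning of ``few'' has to be adjusted.
Take the affine line with its log structure at $t=0$, and let $t\frac{\partial}{\partial t}$ act on the generator of a trivial line bundle by a scalar $\alpha$.
Following Kato--Nakayama \cite{KN} and Ogus \cite{O}, one looks for horizontal sections after adjoining a logarithm of $t$ and symbols $e_\lambda$, $\lambda\in\CC$, which are differentiated like $t^\lambda$.
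There are then infinitely many of them, namely $t^je_{-\alpha-j}$ for $j\ge0$.
They do however span a module of rank one over the ring of constants $\CC[te_{-1}]$.

On a general smooth idealized log variety $X$ these constants form a graded sheaf of rings $\Clog_X$ on the Kato--Nakayama space $X_{\log}$.
Holonomic modules over the sheaf $\sD_X$ of logarithmic differential operators were introduced in \cite{KT}.
In \cite{Ko}, Koppensteiner defines a de Rham functor $\tDR_X$ from $\sD_X$-modules to complexes of graded $\Clog_X$-modules and proves two theorems about it.
The purpose of this note is to give simpler proofs of both.

\subsection{Finiteness}

\begin{Theorem*}
Let $X$ be a smooth idealized log variety and $\sM\in\Dhol$.
For every $y\in X_{\log}$ the cohomology of $\tDR_X(\sM)_y$ is a finitely generated $\Clog_{X,y}$-module.
\end{Theorem*}

The proof in \cite{Ko} is an induction along a projection $X'\times\CC\to X'$ which is finite on the singular locus of $\sM$, in the manner of the proof of Kashiwara's theorem by Mebkhout and Narv\'aez-Macarro (see \cite{Me}).
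To make the projection proper, $\sM$ is extended to $X'\times\mathbb P^1$ by means of Ogus's Riemann--Hilbert correspondence.
One then needs that projective pushforward preserves holonomicity.
This is deduced from a logarithmic version of Kashiwara's estimate, duality for $\sD_X$-modules, and the classical theorems on localization and direct images of holonomic modules.
One also needs that $\tDR$ commutes with pushforward, which rests on a comparison theorem of Gray.

We keep the induction, but use none of these results, nor Kashiwara's theorem.
In place of the pushforward we take the kernel and cokernel of one vector field $\partial$ on one stalk of $\sM$.
This is the method of Bernstein for the Weyl algebra and of van den Essen \cite{vdE} for power series rings, of which Switala \cite{S} gives a complete account.
In particular, Lemma~\ref{lem:bottom} below is the convergent form of van den Essen's two key lemmas, and Lemma~\ref{lem:ode} is a version with parameters of an argument of Malgrange \cite{Ma}.

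The difficulty lies in showing that the kernel and cokernel are holonomic.
Already without a log structure, the proof in \cite{S} calls on Gabber's involutivity theorem and on the holonomicity of restrictions to a hyperplane.
The new point, as far as we know, is to choose $\partial$ generically among \emph{all} logarithmic vector fields with constant coefficients.
Its symbol then cuts the characteristic variety properly away from the zero section, and holonomicity becomes a dimension count.
Such a field is still a coordinate vector field, because one may rescale the monomials of a chart by units.
The resulting proof needs only basic commutative algebra, Weierstrass division and the geometric series.

\subsection{Duality}

Write $\mathbb D_X$ for the duality functor on $\sD_X$-modules and $\widetilde{\mathbb D}_{X_{\log}}$ for the version of Poincar\'e--Verdier duality defined in \cite{Ko}.

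\begin{Theorem*}
For $\sM\in\Dhol$ the canonical morphism $\tDR_X(\mathbb D_X\sM)\to\widetilde{\mathbb D}_{X_{\log}}\tDR_X(\sM)$ is an isomorphism.
\end{Theorem*}

As in \cite{Ko}, we reduce this to logarithmic connections, where it follows from Ogus's work.
We do so by integrating over a small disc, so that neither a compactification nor a duality theorem for projective morphisms is needed.
The only estimate involved is the transpose of the one used for finiteness.

\subsection{Conventions}

For algebraic $X$ the functor $\tDR_X$ is defined by analytification, which preserves holonomicity and commutes with $\mathbb D_X$.
We therefore take all varieties to be analytic.
``Finite'' means finitely generated, and the dimension of a module is the Krull dimension of its support.
From \cite{Ko} we take only the constructions needed to state the two theorems.

\section{Germs of logarithmic D-modules}

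Let $\tau\colon X_{\log}\to X$ be the projection, fix $y\in X_{\log}$ and put $x=\tau(y)$.
The stalk $P$ of the characteristic sheaf at $x$ is a sharp, fine and saturated monoid.
A \emph{coordinate system} identifies a neighborhood of $x$ with a neighborhood of the origin in $\mathsf A_{P,K}\times\CC^n$, where $K$ is an ideal of $P$ and $\mathsf A_{P,K}$ is the analytification of $\operatorname{Spec}\CC[P]/\langle K\rangle$.
We write $t^a$, $a\in P$, for the monomials and $z_1,\dots,z_n$ for the coordinates on $\CC^n$.
All inductions on $n$ refer to this integer, the dimension of the log stratum $S=\{0\}\times\CC^n$ through $x$.

Each $v\in\Hom(P^\gp,\CC)$ gives a logarithmic vector field $\theta_v$, which takes the value $v(a)$ on $d\log t^a$ and kills the $z_i$.
Let $\g$ be the $\CC$-span of the $\theta_v$ and the $\partial_i=\partial/\partial z_i$.
These fields commute and trivialize the logarithmic tangent sheaf.
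Thus for $O=\sO_{X,x}$ and $D=\sD_{X,x}$ we have $\gr D=O[\g]$, the symmetric algebra of $O\otimes\g$.
Let $I\subseteq O$ be the ideal generated by the $t^a$ with $a\neq0$, so that $O/I=\CC\{z_1,\dots,z_n\}$.

\subsection{Holonomic germs}

A \emph{good filtration} of a $D$-module $M$ is an exhaustive filtration $0=F_{-1}\subseteq F_0\subseteq\dotsb$, compatible with the order filtration of $D$, such that $G=\gr M$ is finite over $O[\g]$.
As usual, $\supp G$ does not depend on the good filtration.

\begin{Definition}
A $D$-module is \emph{holonomic} if it has a good filtration with $\dim G/IG\le n$.
\end{Definition}

Since $\supp G/IG=\supp G\cap V(I)$, this property is stable under subquotients and extensions.

The stalk of a holonomic $\sD_X$-module $\sM$ is holonomic.
Indeed, by the definition of logarithmic dimension,
\[
    \dim\bigl(\Ch(\sM)|_S\bigr)+\rk P^\gp\le\logdim\Ch(\sM)\le\logdim X=n+\rk P^\gp,
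\]
and the dimension of the graded module $G/IG$ is that of $\Ch(\sM)|_S$ at the zero covector over $x$.
This is the only use we make of the holonomicity of $\sM$.

\subsection{Stalks on the Kato--Nakayama space}

Put $\Lambda=\CC\otimes P^\gp$ and choose a basis $(b_i)$ of $P^\gp$.
The stalk at $y$ of Ogus's sheaf of rings $\tOlog_X$ \cite[Section~3.3]{O} is the $\Lambda$-graded ring
\begin{equation}\label{eq:stalk}
    \tilde O=\bigoplus_{\lambda\in\Lambda}O[\ell]\,e_\lambda,\qquad
    e_\lambda e_\mu=e_{\lambda+\mu},\quad
    \theta_ve_\lambda=v(\lambda)e_\lambda,\quad
    \theta_v\ell_i=v(b_i).
\end{equation}
Here $\ell=(\ell_i)$ are polynomial variables standing for the logarithms of the $t^{b_i}$, and the $\partial_j$ kill all $\ell_i$ and $e_\lambda$.
The stalk $R=\Clog_{X,y}$ is the subring spanned by the elements $t^ae_{-a}$, $a\in P$.
It is noetherian.

For a $\sD_X$-module $\sM$ one sets $\tau^*\sM=\tOlog_X\otimes_{\tau^{-1}\sO_X}\tau^{-1}\sM$, and $\tDR_X(\sM)$ is the de Rham complex of $\tau^*\sM$ shifted by $\logdim X$.
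Up to this shift its stalk at $y$ is $C(\sM_x)$, where for a $D$-module $M$ we write
\[
    C(M)=\text{the Koszul complex of $\g$ acting on }\tilde O\otimes_OM=\bigoplus_\lambda M[\ell]\,e_\lambda .
\]
Thus $C$ is an exact functor from $D$-modules to complexes of graded $R$-modules.

\section{Pushforward of holonomic germs}

Let $n\ge1$.
Given a coordinate system, put $z=z_n$ and $\partial=\partial_n$, and write $X=X'\times\CC$ near $x=(x',0)$.
Objects attached to $(X',x')$ are marked with a prime.
The subring $D'\subseteq D$ commutes with $\partial$.
We call $f\in O$ \emph{distinguished} if $f=z^d+h$ with $d\ge1$ and $h(x',z)=0$ for all $z$.
By Weierstrass division, $f$ is then a nonzerodivisor and $O/fO$ is finite over $O'$.
This section proves the following statement.

\begin{Proposition}\label{prop:key}
Let $M$ be a holonomic $D$-module.
In a suitable coordinate system,
\begin{enumerate}
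    \item there are a good filtration of $M$ and a distinguished $f$ with $fF_{i+1}\subseteq F_i$ for all $i\ge0$;
    \item the kernel and cokernel of $\partial\colon M\to M$ are holonomic $D'$-modules.
\end{enumerate}
\end{Proposition}

\subsection{Ordinary differential operators}

Let $f=z^d+h$ be distinguished, let $A$ be a $q\times q$ matrix over $O$, and consider the $O'$-linear operator
\begin{equation}\label{eq:delta}
    \delta=f\partial+A .
\end{equation}
Write $O_r$ for the ring of germs of functions on $X$ along $\{x'\}\times\{|z|\le r\}$, so that $O=\varinjlim_{r\to0}O_r$.
Let $\pi_k$ be the map which discards the terms of degree less than $k$ in $z$.

\begin{Lemma}\label{lem:ode}
For every small $r$ there is a $k\ge1$ such that
\[
    \beta=\pi_{k+d-1}\circ\delta\colon z^kO_r^q\to z^{k+d-1}O_r^q
\]
is bijective.
\end{Lemma}

\begin{proof}
Embed $(X',x')$ in an affine space with coordinates $w$ centered at $x'$, and lift $h$ and $A$.
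The map $\beta$ arises from the corresponding map on the ambient space by tensoring with $O'$ over $\CC\{w\}$, so we may assume that $X'$ is this affine space.
Let $B_\rho$ be the Banach algebra of series $\sum u_jz^j$ with norm $\sum|u_j|\rho^j$.
Then $O_r$ is the union over $\rho>r$ of the spaces of germs at $w=0$ of holomorphic maps to $B_\rho$.

The map $z^d\partial\colon z^kO_r^q\to z^{k+d-1}O_r^q$ has the inverse $J\colon z^{j+d-1}\mapsto z^j/j$.
Hence
\[
    \beta=(1+T)\,z^d\partial,\qquad T=\pi_{k+d-1}(hz^{-d}+AJ).
\]
Take $r$ so small that $h$ and $A$ are defined over $O_{2r}$.
For $r/2\le\rho\le2r$ we can view $T$ as a holomorphic family of operators $T(w)$ on $z^{k+d-1}B_\rho^q$.
Since $h(0,\cdot)=0$, we have for large $k$ and small $w$, uniformly in these $\rho$,
\begin{equation}\label{eq:estimate}
    \|T(w)\|\le\rho^{-d}\|h(w,\cdot)\|+k^{-1}\rho^{1-d}\|A(w,\cdot)\|\le\tfrac12 .
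\end{equation}
So the geometric series inverts $1+T$.
\end{proof}

\begin{Lemma}\label{lem:bottom}
Let $L$ be a finite $O$-submodule of a $D$-module $M$, with $f\partial L\subseteq L$.
Then $L\cap\ker\partial$ and the image of $L$ in $M/\partial M$ are finite over $O'$.
\end{Lemma}

\begin{proof}
Choose finitely many $m_i\in L\cap\ker\partial$ which generate the $O$-span of $L\cap\ker\partial$, and suppose that $\partial$ kills $m=\sum u_im_i$.
The operator $\sum_{j<k}(-z)^j\partial^j/j!$ fixes $m$, and by Taylor's formula it sends $u_im_i$ to $(u_i|_{z=0})m_i$ modulo $z^kL$.
As $\bigcap_kz^kL=0$ by Krull's theorem, $m=\sum(u_i|_{z=0})m_i$.
This proves the first claim.

Now let $m_1,\dots,m_q$ generate $L$.
Since $\partial(fm_i)\in L$, there is an operator \eqref{eq:delta} with
\[
    \partial\Bigl(f\sum u_im_i\Bigr)=\sum(\delta u)_i\,m_i\qquad\text{for all }u\in O^q.
\]
So the image of $L$ in $M/\partial M$ is a quotient of $O^q/\delta O^q=\varinjlim_rO_r^q/\delta O_r^q$.
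By Lemma~\ref{lem:ode}, for small $r$ the $O'$-module $O_r^q/\delta O_r^q$ is generated by finitely many vectors of polynomials in $z$.
Polynomials are defined for every $r$, so the transition maps are surjective.
Hence the limit is finite as well.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

Start with any coordinate system and any good filtration, and let $G=\gr M$.

\emph{Choice of $f$.}
A minimal prime $\mathfrak p$ of $G/IG$ is homogeneous.
If $\mathfrak p\cap O=I$, it is therefore contained in the prime $(I,\g)$.
The latter has dimension $n$, so in this case $\mathfrak p=(I,\g)$.
Thus after localizing $O$ at the prime $I$, a power of $\g$ kills $G/IG$.
For large $i$ we get $(G_i/IG_i)_I=0$, and so $(G_i)_I=0$ by Nakayama's lemma.
As $G_{i+1}=\g G_i$ for large $i$, there are $i_0$ and a single $f\in O\setminus I$ which kills $G_i$ for all $i>i_0$.
We may take $f$ to be a nonunit.
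Replacing $F_i$ by $F_{i+i_0}$ for $i\ge0$, we arrange that $f$ kills $G_+=\bigoplus_{i>0}G_i$.

\emph{Choice of $\partial$.}
The support of $G_+/IG_+$ has dimension at most $n$, and it meets the zero section $V(\g)$ in dimension at most $\dim O/(I,f)=n-1$.
Hence a generic $\xi\in\g$ vanishes identically on none of its $n$-dimensional components, so that
\begin{equation}\label{eq:cut}
    \dim\bigl(\supp G_+\cap V(I,\xi)\bigr)\le n-1 .
\end{equation}
Write $\xi=\theta_v+\sum c_i\partial_i$.
For generic $\xi$ we also have $c\ne0$, and $f$ is not identically zero on the line $\CC c\subseteq S$.
After a linear change of the $z_i$ we have $\xi=\theta_v+\partial_n$.
Now replace the chart $t^a$ by $\exp(-v(a)z_n)\,t^a$.
This replaces $d\log t^a$ by $d\log t^a-v(a)\,dz_n$, on which $\xi$ vanishes.
So the new coordinate system has the same $\g$ and the same $I$, and in it $\xi=\partial$.
Up to a unit $f$ is now distinguished, which proves (i).

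\emph{The dimension count.}
Let $Q$ be $\ker\partial$ or $M/\partial M$, with the induced filtration.
The part $\gr_+Q$ of positive degree is a submodule of $\ker(\xi|G_+)$ in the first case, and a quotient of $G_+/\xi G_+$ in the second.
These two modules are supported on $\supp G_+\cap V(\xi)$.
They are finite over $O[\g]/(f,\xi)=(O/fO)[\g']$, which is finite over $O'[\g']$.
Restriction of scalars along a finite ring map preserves dimension, and $I=I'O$.
Hence $\gr_+Q$ is finite over $O'[\g']$, and by \eqref{eq:cut} its support meets $V(I')$ in dimension at most $n-1$.
The same holds for $\gr Q/\gr_+Q=F_0Q$, because this module is finite over $O'$ by Lemma~\ref{lem:bottom} applied to $L=F_0$.
So the filtration of $Q$ is good and $Q$ is holonomic.
\qed

\section{The de Rham functor}

\subsection{Finiteness}

Since $R$ is noetherian, it suffices to prove the first theorem of the introduction for a single holonomic module.
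It is then contained in the following statement.

\begin{Theorem}\label{thm:finite}
If $M$ is a holonomic $D$-module, then the cohomology of $C(M)$ is finite over $R$.
\end{Theorem}

For $n=0$ this concerns logarithmic connections and follows from \cite{O}, but a direct argument is short.
Fix nonzero generators $a_1,\dots,a_N$ of $P$.
As $P$ is sharp, there is a homomorphism $v\colon P^\gp\to\mathbb Z$ with all $v(a_i)\ge1$.

\begin{Lemma}\label{lem:euler}
Let $n=0$ and let $M$ be a $D$-module which is finite over $O$.
Then $\theta_v+c$ is bijective on $M$ whenever $\re c$ is large.
\end{Lemma}

\begin{proof}
The ring $O$ is a quotient of $B=\CC\{w_1,\dots,w_N\}$ via $w_i\mapsto t^{a_i}$, and $\theta_v$ lifts to $\theta=\sum v(a_i)w_i\,\partial/\partial w_i$.
We prove the claim for every finite $B$-module $M$ with an operator satisfying the Leibniz rule for $\theta$.

If $M=B^q$, the operator is $\theta+A$ for a matrix $A$.
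Consider the norms $\|\sum u_\alpha w^\alpha\|_\rho=\sum|u_\alpha|\rho^{|\alpha|}$.
For $\re c>0$ the map $\theta+c$ is bijective on $B^q$, and its inverse has norm at most $1/\re c$ for every $\rho$.
Since $\|A\|_\rho$ stays bounded as $\rho\to0$, the geometric series inverts $1+A(\theta+c)^{-1}$ when $\re c$ is large.
So $\theta+c+A$ is bijective.

In general choose an exact sequence $0\to M_1\to B^q\to M\to0$ and lift the operator to $B^q$.
The free case gives surjectivity on $M$.
As $M$ was arbitrary we also have surjectivity on $M_1$, and the snake lemma then gives injectivity on $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
We induct on $n$.
If $n\ge1$, use the coordinates of Proposition~\ref{prop:key}.
By \eqref{eq:stalk}, $C(M)$ is the total complex of $\partial\colon C'(M)\to C'(M)$, and $R'=R$.
As $C'$ is exact, there is a distinguished triangle
\[
    C'(\ker\partial)\to C(M)\to C'(M/\partial M)[-1].
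\]
Its outer terms have finite cohomology by induction, and hence so does $C(M)$.

Let $n=0$.
Then $I$ is the maximal ideal and $\dim G/IG\le0$.
So $G_i=0$ for large $i$ by Nakayama's lemma, and $M$ is finite over $O$.
We now induct on the number of indices $i$ with $t^{a_i}M\ne0$.

If there are none, $M$ is finite dimensional.
As $\g$ is commutative, we may by exactness of $C$ assume that $M$ is a line, on which $\g$ acts through some $\mu\in\Lambda$.
Then $C(M)_\lambda$ is the tensor product of the complexes
\[
    \partial/\partial\ell_i+\lambda_i+\mu_i\colon\CC[\ell_i]\to\CC[\ell_i],
\]
where $\lambda=\sum\lambda_ib_i$ and $\mu=\sum\mu_ib_i$.
Its cohomology is $\CC$ for $\lambda=-\mu$ and zero otherwise.

Otherwise pick $a=a_i$ with $t^aM\ne0$ and put $s=t^ae_{-a}\in R$.
The kernel and cokernel of $t^a$ on $M$ are $D$-modules to which the induction hypothesis applies.
Since $e_{-a}$ is a unit, we have, up to a shift of the grading, an exact sequence
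\[
    0\to C(\ker t^a)\to C(M)\xrightarrow{\,s\,}C(M)\to C(M/t^aM)\to0 .
\]
So the cone of $s$ has finite cohomology.
If $H$ is the cohomology of $C(M)$, it follows that $H/sH$ is finite over $R$.

On $M[\ell]e_\lambda$ the field $\theta_v$ acts as $\theta_v+v(\lambda)$ on the coefficients, plus an operator which lowers the degree in $\ell$.
By Lemma~\ref{lem:euler} this action is bijective when $\re v(\lambda)$ is large, and then the Koszul complex $C(M)_\lambda$ is acyclic.
Thus $\re v$ is bounded above on the degrees occurring in $H$, while $s$ lowers it by at least one.
By the graded Nakayama lemma, homogeneous lifts of generators of $H/sH$ generate $H$.
\end{proof}

This completes the proof of the finiteness theorem.

\subsection{Duality}

The de Rham complex is defined for all modules over $\tDlog_X=\tau^*\sD_X$.
By the Koszul resolution of $\tOlog_X$ it is a shift of $\RR\sHom_{\tDlog_X}(\tOlog_X,-)$.
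Composition therefore gives a morphism
\begin{equation}\label{eq:Phi}
    \RR\sHom_{\tDlog_X}(\tau^*\sM,\,\tau^*\sN)\to\RR\sHom_{\Clog_X}(\tDR_X\sM,\,\tDR_X\sN).
\end{equation}
Let $\mu_X$ be the complex of left $\sD_X$-modules associated with the Grothendieck dualizing complex; it has $\sO_X$-coherent cohomology.
The canonical morphism in the second theorem of the introduction is by definition \eqref{eq:Phi} for $\sN=\mu_X$, after identifying the source with $\tDR_X(\mathbb D_X\sM)$ and $\tDR_X\mu_X$ with the dualizing complex on $X_{\log}$ \cite[Section~6.2]{Ko}.
So it suffices to prove the following.

\begin{Theorem}\label{thm:duality}
Let $\sM$ and $\sN$ be bounded complexes of $\sD_X$-modules.
Assume that the cohomology sheaves of $\sM$ are coherent with holonomic stalks at $x$, and that those of $\sN$ are $\sO_X$-coherent.
Then \eqref{eq:Phi} is an isomorphism at $y$.
\end{Theorem}

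By the five lemma we may assume that $\sM$ and $\sN$ are modules.
Write $\Ext_U$ for the morphisms, of all cohomological degrees and all $\Lambda$-degrees, in the derived category on an open set $U$, and $\Ext_y$ for the direct limit over the neighborhoods of $y$.
The claim is that the functor $\tDR_X$ is bijective on $\Ext_y(\tau^*\sM,\tau^*\sN)$.

Suppose that $n\ge1$ and take the coordinates and the function $f$ of Proposition~\ref{prop:key}.
Locally $X_{\log}=X'_{\log}\times\CC$ and $y=(y',0)$.
Let $\Delta_r=\{|z|<r\}$, and let $p$ denote the projection of $X'\times\Delta_r$, or of $X'_{\log}\times\Delta_r$, to the first factor.
For a module over $\sD_X$ or $\tDlog_X$ put
\[
    \textstyle\int_r\sM=\RR p_!\bigl[\sM\xrightarrow{\partial}\sM\bigr],
\]
with the two terms in degrees $-2$ and $-1$.
There are natural maps $\int_{r'}\to\int_r$ for $r'<r$.
On graded sheaves $\RR p_!$ is computed one degree at a time.
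By base change and the projection formula $\int_r$ commutes with $\tau^*$, and writing out the Koszul complexes gives
\begin{equation}\label{eq:fubini}
    \textstyle\tDR_{X'}\circ\int_r=\RR p_!\circ\tDR_X[1].
\end{equation}

We use Cauchy's theorem with parameters in the form of \cite[Th\'eor\`eme~I.2.23]{D}: an $\sO_X$-coherent module $\sN$ with an action of $\partial$ is locally $p^*\sN'$ for a coherent $\sO_{X'}$-module $\sN'$, and $\partial$ is surjective on it with kernel $p^{-1}\sN'$.
In our situation $\sN'$ is a $\sD_{X'}$-module.
For small $r$ we obtain $\tDR_X\sN=p^{-1}\tDR_{X'}\sN'[1]$ and $\int_r\sN=\sN'$, compatibly with shrinking $r$.

\begin{Lemma}[Poincar\'e--Verdier duality for a disc]\label{lem:verdier}
Let $U\subseteq X'_{\log}$ be open, and let $\sF$ and $\sG$ be bounded complexes of graded $\Clog$-modules on $U\times\Delta_r$ and on $U$.
Then $\RR p_!$ is bijective on $\Ext_{U\times\Delta_r}(\sF,p^{-1}\sG)$.
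\end{Lemma}

\begin{proof}
Both the source and the target turn direct sums in $\sF$ into products, and $\RR p_!$ has finite cohomological dimension.
Resolving $\sF$ from the left, we may thus assume that it is a free module of rank one on $W\times\Delta$, extended by zero, where $W\subseteq U$ is open and $\Delta\subseteq\Delta_r$ is a disc.
In each degree $\lambda$ the map is then left inverse to the pullback $H^*(W,\sG_\lambda)\to H^*(W\times\Delta,p^{-1}\sG_\lambda)$.
This pullback is bijective because $\Delta$ is contractible.
\end{proof}

The counterpart for D-modules is the following.

\begin{Lemma}\label{lem:residue}
Let $\sM$ be a coherent $\sD_X$-module whose stalk at $x$ has a good filtration with $f\partial F_i\subseteq F_i$ for all $i$.
Then for every small $r$ the complex $\int_r\sM$ has coherent cohomology near $x'$, and the functors $\int_r$ induce a bijection
\begin{equation}\label{eq:residue}
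    \Ext_y(\tau^*\sM,\,\tau^*\sN)\to\varinjlim_{r\to0}\Ext_{y'}\bigl(\tau^*{\textstyle\int_r}\sM,\,\tau^*\sN'\bigr).
\end{equation}
\end{Lemma}

\begin{proof}
\emph{Reduction to one operator.}
Choose $i$ such that $F_i$ generates $\sM_x$.
A column vector of $O$-generators of $F_i$ is killed by an operator $\delta$ of the form \eqref{eq:delta}.
So near $x$ the module $\sM$ is a quotient of $\sE=\sD_X^q/\sD_X^q\delta$.
The symbol of $f\partial$ kills $\gr\sE$ for the order filtration.
Hence $\sE$ and its coherent submodules again satisfy the hypothesis, and $\sM$ has arbitrarily long partial resolutions by modules of this type.
Since $\int_r$ has finite amplitude, it suffices by the usual way-out argument to treat $\sM=\sE$.
As $f$ is a nonzerodivisor, $\sE$ has the free resolution $\cdot\,\delta\colon\sD_X^q\to\sD_X^q$.

\emph{The complex $\int_r\sE$.}
We have $\RR p_!\sO_X=\sH[-1]$, where the local sections of $\sH$ are the functions on some annulus $\rho<|z|<r$ modulo those on $\Delta_r$, with parameters in $X'$.
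Equivalently, they are the series $g=\sum_{j\ge0}g_jz^{-j-1}$ which are holomorphic on $|z|>\rho$ for some $\rho<r$.
Left multiplication by $\partial$ is injective on $\sD_X$, with cokernel $p^{-1}\sD_{X'}\otimes_{p^{-1}\sO_{X'}}\sO_X$.
Therefore $\int_r\sD_X=\sD_{X'}\otimes_{\sO_{X'}}\sH$ and
\[
    {\textstyle\int_r}\sE=\sD_{X'}\otimes_{\sO_{X'}}\sK,\qquad
    \sK=\bigl[\sH^q\xrightarrow{\delta^*}\sH^q\bigr],\qquad
    \delta^*g=-\partial(fg)+gA,
\]
with $\sK$ in degrees $-1$ and $0$.
The operator $\delta^*$ is adjoint to $\delta$ for the residue pairing $\langle g,u\rangle=\frac1{2\pi i}\oint gu\,dz=\sum g_ju_j$.
So this pairing defines a map of complexes
\begin{equation}\label{eq:pairing}
    L_r=\bigl[O_r^q\xrightarrow{\delta}O_r^q\bigr]\to\sHom_{\sO_{X'}}(\sK,\sO_{X'})_{x'} .
\end{equation}

\emph{Reduction to finite rank.}
Take $k$ as in Lemma~\ref{lem:ode}.
Split the source of $\delta$ into the terms with $j<k$ and those with $j\ge k$, split its target in the same way at $k+d-1$, and split the two copies of $\sH^q$ dually.
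The pairing respects these splittings and is perfect on the parts of finite rank.
The block of $\delta$ between the infinite parts is the bijection $\beta$, and that of $\delta^*$ is its transpose $\beta^*=(z^d\partial)^*(1+T^*)$.

We claim that $\beta^*$ is bijective near $x'$.
As before we may replace $X'$ by an affine space.
Then $\sH$ is the union, over $r/2\le\rho<r$, of the sheaves of holomorphic maps to the dual of $B_\rho$.
So $1+T^*$ is invertible by \eqref{eq:estimate}.
The factor $(z^d\partial)^*$ sends $z^{-j-d}$ to $jz^{-j-1}$ for $j\ge k$, and is invertible as well.

By Gaussian elimination, a two-term complex with differential $\left(\begin{smallmatrix}a&b\\c&\beta\end{smallmatrix}\right)$ and $\beta$ invertible is the direct sum of a contractible complex and the complex with differential $a-b\beta^{-1}c$.
This decomposition is natural for block diagonal maps.
Consequently $\sK$ is, near $x'$, homotopy equivalent to a two-term complex of finite free $\sO_{X'}$-modules, and \eqref{eq:pairing} is a homotopy equivalence.
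In particular $\int_r\sE$ has coherent cohomology.

\emph{Conclusion.}
Put $\tilde N=(\tau^*\sN')_{y'}$.
By the free resolution of $\sE$, the source of \eqref{eq:residue} is the cohomology of $\varinjlim_rL_r\otimes_{O'}\tilde N$.
By the previous step, the $r$-th term of the target is the cohomology of $\sHom(\sK,\sO_{X'})_{x'}\otimes_{O'}\tilde N$.
Since $\int_r\sD_X$ and $\int_r\sN$ lie in degree zero, $\int_r$ acts termwise on chain maps from the resolution to shifts of $\tau^*\sN$.
The isomorphism $\int_r\sO_X=\sH/\partial\sH\cong\sO_{X'}$ is the residue, up to a nonzero constant which we normalize to be one.
So for $u\in O_r$ and $\nu\in\tilde N$, the functor $\int_r$ sends the morphism $1\mapsto u\otimes\nu$ on $\tau^*\sD_X$ to the morphism $1\otimes g\mapsto\langle g,u\rangle\nu$.
Thus \eqref{eq:residue} is induced by the homotopy equivalences \eqref{eq:pairing}, and is bijective.
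\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:duality}]
We induct on $n$.
If $n=0$, then $\sM_x$ is finite over $O$, so $\sM$ is $\sO_X$-coherent near $x$.
For such a module Ogus proves \cite[Theorem~3.4.2(3)]{O} that the de Rham complex of $\tau^*\sM$ resolves its sheaf $\mathcal V$ of horizontal sections, and that $\tOlog_X\otimes_{\Clog_X}\mathcal V\to\tau^*\sM$ is an isomorphism.
Moreover $\tOlog_X$ is flat over $\Clog_X$.
Indeed, \eqref{eq:stalk} is flat over its subring $\bigoplus_\lambda(\CC[P]/\langle K\rangle)e_\lambda=\bigoplus_\lambda Re_\lambda$, which is free over $R$.
Hence \eqref{eq:Phi} is the tensor-hom adjunction isomorphism.

Let $n\ge1$ and let $r$ be small.
By Proposition~\ref{prop:key}(i), Lemma~\ref{lem:residue} applies to $\sM$.
We check that the cohomology of $\int_r\sM$ has holonomic stalks at $x'$.
These stalks are the compactly supported cohomology of $[\sM\to\sM]$ on the disc $\{x'\}\times\Delta_r$.
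The center contributes the kernel and cokernel of $\partial$ on $\sM_x$, which are holonomic by Proposition~\ref{prop:key}(ii).
By Proposition~\ref{prop:key}(i), near $x$ the module $\sM$ is $\sO_X$-coherent where $f\ne0$.
So on the punctured disc the complex is a shifted local system of finite $O'$-modules.
Its compactly supported cohomology consists of the invariants and coinvariants of the monodromy, which are finite over $O'$ and hence holonomic.
The claim follows from the long exact sequence of the disc and its center.

By \eqref{eq:fubini} we have a commutative square
\[
    \begin{tikzcd}
        \varinjlim_U\Ext_{U\times\Delta_r}(\tau^*\sM,\tau^*\sN) \arrow[r,"\tDR_X"] \arrow[d,"\int_r"'] &
        \varinjlim_U\Ext_{U\times\Delta_r}(\tDR_X\sM,\tDR_X\sN) \arrow[d,"{\RR p_![1]}"] \\
        \Ext_{y'}(\tau^*\int_r\sM,\tau^*\sN') \arrow[r,"\tDR_{X'}"] &
        \Ext_{y'}(\tDR_{X'}\int_r\sM,\tDR_{X'}\sN'),
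    \end{tikzcd}
\]
where $U$ runs through the neighborhoods of $y'$ and each arrow is the action of a functor on morphisms.
The bottom arrow is bijective by induction, and the right one by Lemma~\ref{lem:verdier}.
The squares are compatible with shrinking $r$.
In the limit $r\to0$ the left arrow becomes bijective by Lemma~\ref{lem:residue}, and the top arrow becomes the map induced by \eqref{eq:Phi} on the cohomology of the stalks at $y$.
\end{proof}

\end{document}
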